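\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\no}[1]{\medskip{\bf (#1)}\qquad}
\newcommand{\qed}{\hfill$\Box$\par}

\begin{document}
\title{\bf Moduli and connected components\\ of almost all toric Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a random $d\times n$ matrix with entries in $\{1,\dots,N\}$, and let $N\to\infty$. If $n-d\geq 3$, then with probability tending to one the $A$-graded algebras have at least $c\log N$ moduli. If $n-d\geq 53$, then with probability tending to one the toric Hilbert scheme has at least $c\log N$ connected components. Both statements hold for every $d\geq1$.
\end{abstract}

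\section{Introduction}

\no{1.1}
Let $A$ be a $d\times n$ matrix of rank $d$ with positive integer entries. Its columns grade $S=\C[x_1,\dots,x_n]$. A homogeneous ideal $I$, or the algebra $S/I$, is called {\em $A$-graded} if $\dim(S/I)_b=1$ for all $b\in A\N^n$. These ideals are the points of the toric Hilbert scheme $H_A$, which is projective, cf.\ \cite{St1,PS,HS}. The torus translates of the toric ideal and their limits form its {\em coherent} component, of dimension $r:=n-d$.

The subject began with Arnold's question for a classification of these algebras. For $d=1$ and $n=3$ there are finitely many of them, and continued fractions describe them, cf.\ \cite{Ar,KPR}. More generally, all of $H_A$ is coherent if $r\leq2$, cf.\ \cite{GP,PS}.

For larger $r$ there is a series of counterexamples. After a first one by Eisenbud, Sturmfels \cite{St1} found an infinite family of algebras for $A=(1,3,4,7)$. Altmann \cite{Al} showed that non-coherent ideals may violate the chain property for associated primes. Maclagan and Thomas \cite{MT} gave $2\times5$ matrices with $\dim H_A$ unbounded. Santos \cite{Sa} constructed disconnected toric Hilbert schemes with $d=6$, answering a question of Peeva and Stillman; see also \cite{Li}.

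These matrices were designed for the purpose or found by searching. They do not tell whether Arnold's classification fails rarely or as a rule. For instance, in Sturmfels' table only $28$ of the $126$ quadruples of distinct degrees $\leq9$ have a non-coherent monomial ideal.

\no{1.2}
We show that failure is the rule. Throughout, $d$ and $n$ are fixed.

{\bf Definition:} A property holds for {\em almost all} $A$ if the proportion of matrices in $\{1,\dots,N\}^{d\times n}$ having it tends to $1$ as $N\to\infty$.

{\bf Theorem (3.3)/(3.4)/(4.4):} {\em There are constants $c,C>0$, depending only on $d$ and $n$, such that the following holds for almost all $A$.
\begin{itemize}
\item[\rm(a)] If $n-d\geq3$, then $H_A$ contains a product of at least $c\log N$ projective lines.
\item[\rm(b)] If $d=1$, then $\dim H_A$ and the number of coherent monomial ideals are at most $(\log N)^C$.
\item[\rm(c)] If $n-d\geq53$, then $H_A$ has at least $c\log N$ connected components.
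\end{itemize}}

The presentations of a fixed graded algebra form a family of dimension at most $n$. So (a) yields at least $c\log N-n$ moduli, and there is a sharp dichotomy: the number of $A$-graded algebras is finite for all $A$ if $r\leq2$, and for almost no $A$ if $r\geq3$. In Arnold's setting $d=1$, for any $n\geq4$, parts (a) and (b) show that the proportion of coherent ideals among the monomial ones is typically below a negative power of $N$. Part (c) includes monomial curves in $54$ or more variables. For Grothendieck's Hilbert schemes, in contrast, smoothness and irreducibility are common, cf.\ \cite{Sta}.

\no{1.3}
The combinatorics of the fibers of $A$ does not change if the coordinates of the lattice $L:=\ker A\cap\Z^n$ are rescaled. In \S2 we prove that, for almost all $A$, rescaling brings $L$ close to any prescribed real lattice, and that this happens at logarithmically many scales. The tool is the ergodicity of a diagonal flow. Marklof \cite{Ma} has used related dynamics to study Frobenius numbers.

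It remains to construct real lattices whose appearance at a single scale has consequences for $H_A$, regardless of what happens at the other scales. In \S3, each appearance contributes a flip in the sense of \cite{MT}, and flips at different scales are independent. In \S4, each appearance contributes an open and closed subset of $H_A$. That construction starts from Santos' idea \cite{Sa} of orienting the $24$-cell so that no edge can be reversed.

\section{The kernel of a random matrix at many scales}

\no{2.1}
Let $r\geq3$ and $s:=r-1$. We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the distance to the nearest integer.

{\bf Definition:} A lattice $\Gamma\subset\R^r$ of rank $r$ {\em occurs in $A$ at the scale $j\geq1$ up to $\varepsilon$} if there are
\begin{itemize}
\item an isomorphism $\Gamma\to L$, $z\mapsto l$,
\item positive numbers $D_1,\dots,D_n$ with $D_1=\dots=D_s=10^{-j}$, and
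\item signs $\sigma_r=1,\sigma_{r+1},\dots,\sigma_n$, not all equal,
\end{itemize}
such that the vector $\hat z:=(D_1l_1,\dots,D_nl_n)$ satisfies
\[
|\hat z-\iota(z)|\leq\varepsilon|z|\quad\mbox{for all }z\in\Gamma,\qquad
\iota(z):=(z_1,\dots,z_s,\sigma_rz_r,\dots,\sigma_nz_r).
\]

In this situation we identify $\Gamma$ with $L$. A {\em fiber} is a non-empty set $\{u\in\N^n\mid Au=b\}$. Up to translation, the fibers are exactly the sets
\[
P(t):=\{z\in\Gamma\mid \hat z\geq-t\},\qquad t\in\R^n_{\geq0}.
\]

{\bf Proposition:} {\em For every $\Gamma$ and $\varepsilon>0$ there is a $c>0$ such that, for almost all $A$, the lattice $\Gamma$ occurs in $A$ up to $\varepsilon$ at $c\log N$ or more integer scales.}

The proof occupies the rest of this section.

\no{2.2}
Split $A=(A'\,|\,A'')$ into its first $s$ and its last $d+1$ columns, and split $l=(l',l'')$ accordingly. Assume that no maximal minor of $A''$ vanishes, and let $\delta$ be the gcd of these minors. Let $\kappa=(\kappa_r,\dots,\kappa_n)$ be the primitive integer vector with $A''\kappa=0$ and $\kappa_r>0$. Up to sign, its entries are the minors divided by $\delta$. Both signs occur among them.

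Choose an integral linear form $\lambda_0$ with $\lambda_0(\kappa)=1$, and put $\lambda(l''):=l_r/\kappa_r$. Then $\lambda-\lambda_0=\theta A''$ for a unique row vector $\theta\in\R^d$. Let $\beta:=1/(2d+4)$.

{\bf Lemma:} {\em For every $\alpha>0$ there is a $K$ such that, for large $N$, a random $A''$ has the following properties with probability at least $1-\alpha$.
\begin{itemize}
\item[\rm(a)] All maximal minors have absolute value at least $N^{d-1/4}$, and $\delta\leq K$.
\item[\rm(b)] For a random $a\in\{1,\dots,N\}^d$, the number $\theta a\in\R/\Z$ lies in any given interval of length $N^{-\beta}$ with probability $O(N^{-\beta})$.
\end{itemize}}

{\bf Proof:} After division by $N^d$, the minors converge in distribution to random variables that are almost surely non-zero. This gives the first claim.

Two distinct minors are coprime polynomials in the entries. By Ekedahl's sieve \cite[Lemma 5.1]{Po}, the upper density of the points at which two coprime polynomials have a common prime factor $\geq p_0$ tends to $0$ as $p_0\to\infty$. For each of the smaller primes $p$, the density of the points at which $p^e$ divides a given minor tends to $0$ as $e\to\infty$. This proves (a).

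Suppose that $\delta\leq K$, and that some integer $1\leq k\leq N^\beta$ satisfies $k\theta=y+e$ with $y\in\Z^d$ and $|e|<N^{2\beta-1}$. The row vector
\[
v:=k\lambda-eA''=k\lambda_0+yA''
\]
is integral, $|v|=O(N^{2\beta})$, and $v\kappa=k$. So appending the row $v$ to $A''$ gives a matrix of determinant $\pm k\delta$. For fixed $v\neq0$, this determinant is a non-constant polynomial of degree $d$ in the entries of $A''$. It takes any given value with probability at most $d/N$. Summing over $v$ and the possible values, our supposition has probability $O(N^{(2d+3)\beta-1})=o(1)$.

If there is no such $k$, then summing a geometric series shows that the mean of $\exp(2\pi ik\theta a)$ has absolute value at most $N^{-2\beta}$ for $1\leq k\leq N^\beta$. By the Erd\H os--Tur\'an inequality, the distribution of $\theta a$ has discrepancy $O(N^{-\beta})$. This implies (b).\qed

\no{2.3}
{\bf Proof of Proposition (2.1):} Fix $\alpha$, and fix an $A''$ as in the lemma. The block $A'$ remains random.

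{\em Step 1: A normal form for $L$.}
The lattice $M:=\{l'\in\Z^s\mid A'l'\in A''\Z^{d+1}\}$ contains $\delta\Z^s$, so it belongs to a finite list depending only on $K$. Choose $\rho>0$ such that $\Lambda_M:=M\times\rho\Z$ has the same covolume as $\Gamma$. Define elements of $\SL_r(\R)$ by
\[
U_y(m,t):=(m,\,t+\rho\, y\cdot m)\quad(y\in\R^s),\qquad
\Delta:=\mathrm{diag}(10^{-1},\dots,10^{-1},10^{s}).
\]
Then $\Delta^jU_y\Delta^{-j}=U_{10^{rj}y}$, and $U_y\Lambda_M$ depends only on $y$ modulo $\Z^s$.

Put $\xi:=-\theta A'$. For $l\in L$ we have $\lambda(l'')=\lambda_0(l'')+\xi\cdot l'$. Hence $l\mapsto(l',\rho\lambda(l''))$ is an isomorphism from $L$ onto $U_\xi\Lambda_M$.

The vector $l''-\lambda(l'')\kappa$ has $r$-th coordinate $0$, and $A''$ maps it to $-A'l'$. By Cramer's rule, its norm is $O(N^{1/4}|l'|)$. Since $|\kappa_k|\geq N^{3/4}/K$, we obtain
\begin{equation}\label{eq:parallel}
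|l_k/\kappa_k-l_r/\kappa_r|=O(N^{-1/2}|l'|)\qquad(k\geq r).
\end{equation}

{\em Step 2: Ergodicity.}
Choose a symmetric open neighborhood $\Omega$ of $1\in\SL_r(\R)$ with $|hz-z|\leq\varepsilon|z|/2$ for all $h\in\Omega^3$ and $z\in\R^r$. The space of lattices with the covolume of $\Gamma$ carries an invariant probability measure. Let $\mu>0$ be the measure of $\Omega\Gamma$. By Moore's theorem \cite{Mo}, $\Delta$ acts ergodically on this space. So, by Birkhoff's theorem, the $\Delta$-orbit of $h\Lambda_M$ visits $\Omega\Gamma$ with frequency $\mu$ for Haar-almost every $h$.

Let $B\subset\SL_r(\R)$ be the stabilizer of $\R^s\times0$. The map $(b,y)\mapsto bU_y$ is an open embedding of $B\times\R^s$ into $\SL_r(\R)$. For $b\in B$ close to $1$, all $\Delta^jb\Delta^{-j}$ with $j\geq0$ lie in $\Omega$. By Fubini's theorem, we may choose such a $b$ for which $h=bU_y$ has the above property for almost every $y$. Thus, for almost every $y$, the set
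\[
\{j\geq1\mid\Delta^jU_y\Lambda_M\in\Omega^2\Gamma\}
\]
has lower density at least $\mu$.

Let $J:=\lfloor(\beta/2r)\log_{10}N\rfloor$. Call $y\in\R^s/\Z^s$ {\em good} if, for every $M$ in our finite list, this set has at least $\mu J/2$ elements $j\leq J$. The measure of the set of good $y$ tends to $1$.

{\em Step 3: From real to integral parameters.}
Let $\zeta$ be uniform in $[0,N^{-\beta}]^s$ and independent of $A'$. The coordinates of $\xi$ are independent, so Lemma (2.2)(b) shows that $\xi+\zeta$ has a density on $\R^s/\Z^s$ that is bounded independently of $N$. Hence $\xi+\zeta$ is good with probability tending to $1$.

For $j\leq J$ we have $10^{rj}\leq N^{\beta/2}$, so $U_{-10^{rj}\zeta}\in\Omega$ for large $N$. If $\xi+\zeta$ is good, we therefore find at least $\mu J/2$ values $j\leq J$ with
\[
\Delta^jU_\xi\Lambda_M=h\Gamma\qquad\mbox{for some }h\in\Omega^3.
\]
For each of them, $z\mapsto hz$ and Step 1 identify $\Gamma$ with $L$. Put $D_k:=10^{sj}\rho/|\kappa_k|$ and $\sigma_k:=\mathrm{sign}\,\kappa_k$ for $k\geq r$. The first $r$ coordinates of $\hat z$ are those of $hz$. By (\ref{eq:parallel}), the others satisfy
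\[
|\hat z_k-\sigma_k\hat z_r|=O(10^{rj}N^{-1/2}|z|)=o(|z|).
\]
So $\Gamma$ occurs at the scale $j$ up to $\varepsilon$. Since $\mu$ and $J$ do not depend on $\alpha$, we may let $\alpha$ tend to $0$.\qed

\section{Moduli in codimension at least three}

\no{3.1}
Suppose that we are given a non-zero function $\varphi_F:F\to\C$ on each fiber $F$, regarded as a linear form on the corresponding graded piece of $S$. The kernels of these forms constitute an $A$-graded ideal if the following holds:
\begin{itemize}
\item[$(*)$] Whenever a translate $G$ of a fiber is contained in a fiber $F$, the restriction $\varphi_F|_G$ is a scalar multiple, possibly zero, of $\varphi_G$.
\end{itemize}

Let $w$ be a linear form on $\R^n$. Let $l^1,\dots,l^\nu\in L\setminus\{0\}$ be distinct up to sign, and let $\eta_j\geq|w(l^j)|$ be positive numbers. Put
\[
B_j(F):=\{u\in F\mid w(u)\leq\min w(F)+2\eta_j\}.
\]
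We say that $F$ has {\em type $j$} if $B_j(F)$ contains a pair $\{u,u+l^j\}$.

{\bf Lemma:} {\em Assume that, for each $j$, fibers of type $j$ exist, and that $B_j(F)$ has only two elements for all of them. Then $H_A$ contains $(\PP^1)^\nu$.}

{\bf Proof:} The sets $B_j(F)$ are nested, so a fiber has at most one type. Take a point with coordinates $(t_j:t_j')\in\PP^1$. If $F$ has type $j$, let $\varphi_F$ take the values $t_j,t_j'$ on $u,u+l^j$, and $0$ elsewhere. If $F$ has no type, let $\varphi_F$ be the indicator function of the point minimizing $w$, with ties broken lexicographically.

To check $(*)$, we may assume that $G\subseteq F$ meets the support of $\varphi_F$. If $F$ has no type, then $G$ has the same minimal point and has no type either. If $F$ has type $j$ and $G\supseteq B_j(F)$, then $G$ has type $j$ with the same pair.

In the remaining case, $F$ has type $j$ and $G\cap B_j(F)$ is a single point. This point is the unique $w$-minimum of $G$, and its weight is at most $\min w(F)+\eta_j$. We have to show that $G$ has no type. If it had type $k$, its pair would consist of points of weight at most $\min w(F)+\eta_j+\eta_k$. So the pair would lie in $B_j(F)$ or in $B_k(F)$, and the latter forces $k=j$. Either way it would equal $B_j(F)$, which is not contained in $G$.

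We obtain a morphism $(\PP^1)^\nu\to H_A$. It is a closed embedding, since $(t_j:t'_j)$ can be read off from any fiber of type $j$.\qed

\no{3.2}
In $\R^r$, put $w(z):=z_1+\dots+z_s$ and $l:=(\frac1{s-1},\dots,\frac1{s-1},-1,1)$. Here we use $s\geq2$. We have $w(l)=0$. The model for the smallest fiber containing $0$ and $l$ is
\[
Q:=\{z\in\R^r\mid z_1,\dots,z_{s-1}\geq0,\ \ z_s\geq-1,\ \ 0\leq z_r\leq1\}.
\]

{\bf Lemma:} {\em There is a lattice $\Gamma\subset\R^r$ of rank $r$ such that
\begin{itemize}
\item[\rm(a)] $\Gamma\cap\ker w=\Z l$;
\item[\rm(b)] the only points of $\Gamma\cap Q$ with $w\leq0$ are $0$ and $l$;
\item[\rm(c)] the interior of $2Q$ contains a point $p\in\Gamma$ with $w(p)<0$;
\item[\rm(d)] for each of the $r+1$ inequalities defining $Q$, some point of $\Gamma$ with $w<0$ satisfies the other $r$ inequalities strictly.
\end{itemize}}

{\bf Proof:} The minimum of $w$ on $Q$ is $-1$. Choose $p$ in the interior of $2Q$ with $w(p)<-1$, and extend $l,p$ to a basis of $\R^r$. Stretch the additional basis vectors until the corresponding coordinates have absolute value $<1$ on the compact set $Q\cap\{w\leq0\}$. The lattice spanned by this basis satisfies (b) and (c). This persists under small changes of the basis vectors other than $l$.

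After a generic such change, (a) holds as well. Moreover, no unit vector $e_i$ is parallel to $l$, so the coordinates of each $e_i$ in our basis become linearly independent over $\mathbb Q$. By Kronecker's theorem, each ray $\pm\R_{\geq0}e_i$ then has dense image in $\R^r/\Gamma$. Each set in which (d) asks for a lattice point is open, non-empty, and stable under adding one of these rays. Hence it meets $\Gamma$.\qed

\no{3.3}
{\bf Theorem:} {\em If $n-d\geq3$, then for almost all $A$ the scheme $H_A$ contains $(\PP^1)^\nu$ with $\nu\geq c\log N$. In particular, it is reducible, and there are at least $2^\nu$ monomial $A$-graded ideals.}

{\bf Proof:} Take $\Gamma$ and $p$ from (3.2). Fix $r+1$ points as in (d), call them {\em witnesses}, and choose $R$ such that their norms are less than $R-1$. Let $R':=2(1+sR)$. Choose $0<\eta<1/2$ such that $|w|>3\eta$ at $p$ and at all $z\in\Gamma\setminus\Z l$ with $|z|\leq R'$.

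Suppose that $\Gamma$ occurs at the scale $j$ up to $\varepsilon$, and put $\hat w(z):=\hat z_1+\dots+\hat z_s$. We take $\varepsilon\leq1/(4s)$ so small that $|\hat w(l)|\leq\eta$ and that the finitely many strict inequalities used below survive the passage from $\iota(z)$ to $\hat z$. This choice depends only on $\Gamma$.

{\em Step 1: If $P=P(t)$ contains $0$ and $l$, but no witness, then all $z\in P$ with $\hat w(z)\leq1$ have $|z|\leq R'$.}
We have $-t_k\leq\min(0,\hat l_k)$ for all $k$. So a witness can only violate those inequalities of $P$ that correspond to its omitted inequality of $Q$. It follows that $t_k<R$ for all $k\leq s$, for some $k\geq r$ with $\sigma_k=1$, and for some $k\geq r$ with $\sigma_k=-1$. Hence
\[
z_k\geq-R-\varepsilon|z|\ \ (k\leq s),\qquad |z_r|\leq R+\varepsilon|z|,\qquad w(z)\leq1+s\varepsilon|z|.
\]
This gives $|z|\leq1+sR+2s\varepsilon|z|$, and the claim follows.

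{\em Step 2: The hypotheses of Lemma {\rm(3.1)}.}
We use the sum of the first $s$ coordinates of $\Z^n$ as the linear form; on $L$ it equals $10^j\hat w$. We let $l^j\in L$ be the image of $l$, and $\eta_j:=10^j\eta$.

Let $P$ be a fiber of type $j$, translated such that its pair is $\{0,l\}$. Then $\hat w\geq-2\eta$ on $P$, so $P$ contains no witness and neither $p$ nor $p-l$. On $B_j(P)$ we have $|\hat w|\leq2\eta$. By Step 1 and the choice of $\eta$, this implies $B_j(P)\subseteq\Z l$. By (c), $2l\in P$ would imply $p\in P$, and $-l\in P$ would imply $p-l\in P$. Hence $B_j(P)=\{0,l\}$.

Now let $P$ be the smallest set $P(t)$ containing $l$. By (b), the witnesses lie outside the closed set $Q$, and so they lie outside $P$. By Step 1, only the finitely many $z$ with $|z|\leq R'$ are candidates for points of $P$ with $\hat w\leq0$. By (b) again, all of them except $0$ and $l$ are excluded. Thus $P$ has type $j$.

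The first coordinate of $l^j$ is close to $10^j/(s-1)$, so the vectors $l^j$ for different scales are distinct up to sign. Proposition (2.1) and Lemma (3.1) now give the product of lines. Its $2^\nu$ coordinate points are monomial ideals.\qed

\no{3.4}
For $d=1$, the logarithm is the true order of growth up to its exponent. Recall that a non-zero $l\in L$ belongs to the {\em Graver basis} if no element of $L\setminus\{0,l\}$ lies coordinatewise between $0$ and $l$. This finite set is a universal Gr\"obner basis of the toric ideal. Every minimal generator of a monomial $A$-graded ideal is of the form $x^{l^+}$ for a Graver element $l=l^+-l^-$, cf.\ \cite[Lemma 2.4]{MT}.

{\bf Theorem:} {\em For almost all $A=(a_1,\dots,a_n)$, the size of the Graver basis, the dimension of $H_A$, and the number of coherent monomial ideals are at most $(\log N)^C$.}

{\bf Proof:} Every irreducible component of $H_A$ contains a monomial ideal $I$. The dimension of the tangent space $\mathrm{Hom}(I,S/I)_0$ is at most the number of generators of $I$. A coherent monomial ideal is determined by a region of the arrangement of hyperplanes orthogonal to the Graver elements. So it suffices to bound the Graver basis. Put $\ell:=\log N$.

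{\em Step 1: Almost all $A$ have the following properties for every $k$.}
\begin{itemize}
\item[(i)] $a_k\geq N/\ell$, and $\gcd(a_i,a_k)\leq\ell$ for $i\neq k$.
\item[(ii)] For $p\in\Z$ and non-empty $J\not\ni k$, the product $\prod_{i\in J}\|pa_i/a_k\|$ is $0$ or at least $1/(N\ell^n)$.
\item[(iii)] At most $\ell^{4n+3}$ vectors $l\in L$ satisfy $\prod_{i\neq k}\max(1,|l_i|)\leq V:=N\ell^{3n}$.
\end{itemize}
Property (i) is clear. Fix $q=a_k$. Each $a_i$ with $i\neq k$ lies in a given class modulo $q$ with probability at most $2/q$. So $0<\|pa_i/q\|\leq t$ has probability at most $4t$. Summing over $O(\ell^{n-1})$ dyadic ranges for the factors and over $p$ modulo $q$, we see that (ii) fails with probability $O(1/\ell)$.

For a divisor $\gamma$ of $q$, there are $O(V\ell^n/\gamma)$ non-zero vectors $(l_i)_{i\neq k}$ that satisfy the inequality in (iii) and whose gcd with $q$ is $\gamma$. Each extends to an element of $L$ with probability $O(\gamma/q)$. Summing over $\gamma$ and averaging over $q\leq N$ gives an expected number $O(\ell^{4n+2})$. Markov's inequality yields (iii).

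{\em Step 2: Every Graver element $l$ is counted in {\rm(iii)} for some $k$.}
Choose $k$ with $|a_kl_k|$ maximal. If $|l_k|\leq\ell^4$, then $|l|\leq\ell^5$, and we are done. Otherwise let $J:=\{i\neq k\mid|l_i|>\ell^2\}$. The indices outside $J\cup\{k\}$ satisfy $\sum|a_il_i|\leq nN\ell^2\leq|a_kl_k|/4$. In particular, $J\neq\emptyset$.

Consider the lattice of all $m\in\Z^J$ with $\sum a_im_i\equiv0$ modulo $a_k$. It has no point in the box $|m_i-l_i/2|\leq|l_i|/(4n)$. Indeed, such a point would extend to an element of $L$ with support $J\cup\{k\}$ and $|m_k-l_k/2|\leq\frac38|l_k|$, contradicting the Graver property.

By the flatness theorem \cite{KL}, a convex body without lattice points has lattice width bounded in terms of its dimension. Hence there is a non-zero $y$ in the dual lattice with $|y_il_i|=O(1)$ for all $i\in J$. For large $N$ we get $|y_i|<1/\ell$, and $|y_i|=\|pa_i/a_k\|$ for some integer $p$.

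If some $y_i$ were $0$, then the order of $p$ in $\Z/a_k\Z$ would divide $\gcd(a_i,a_k)\leq\ell$, forcing $y=0$. So (ii) applies and gives $\prod_{i\in J}|l_i|=O(N\ell^n)$. The other indices $i\neq k$ contribute a factor of at most $\ell^{2n-2}$.\qed

\section{Connected components in large codimension}

\no{4.1}
Let $r\geq53$. Put $\Gamma_0:=3\Z^r+\Z\cdot(1,\dots,1)$ and $g_i:=3e_i$. Given two subsets $\Theta^+,\Theta^-$ of $\{1,-2\}^r\subset\Gamma_0$ and a linear form $w(z)=\sum w_iz_i$, we write
\[
\Theta:=\Theta^+\cup(-\Theta^-)\cup\{g_1,\dots,g_r\},\qquad E:=\Theta\cap\ker w.
\]

{\bf Lemma:} {\em One can choose $\Theta^\pm$ and $w$, with $0<w_1<w_i$ for all $i>1$, such that the following holds.
\begin{itemize}
\item[\rm(a)] Every element of $\Theta^\pm$ forms a triple of sum zero with two elements of $\Theta^\mp$.
\item[\rm(b)] Every $g_i$ is the sum of an element of $\Theta^+$ and an element of $-\Theta^-$.
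\item[\rm(c)] We have $w\geq0$ on $\Theta$, and no two or three elements of $E$ have sum zero.
\item[\rm(d)] Let $0\neq z\in\Gamma_0\cap\ker w$. If $|z|\leq2$, then $z\in\pm E$. In any case, each entry of $z$ also appears at some position $1<i<r$.
\end{itemize}}

{\bf Proof:} {\em Step 1: The $24$-cell.}
Let $\mathcal G$ be the group of the $24$ Hurwitz units. Its elements
\[
q_1=\frac{1+{\bf i}+{\bf j}+{\bf k}}2,\quad
q_2=\frac{1+{\bf i}-{\bf j}-{\bf k}}2,\quad
q_3=\frac{1-{\bf i}-{\bf j}+{\bf k}}2,\quad
q_4=\frac{1-{\bf i}+{\bf j}-{\bf k}}2
\]
satisfy
\begin{equation}\label{eq:faces}
q_1q_2q_3=q_2q_1q_4=q_1q_3q_4=q_2q_4q_3=1.
\end{equation}
There is a homomorphism $\mathcal G\to\Z/3\Z$ sending each $q_k$ to $1$. We call its values {\em colors}. An {\em edge} with label $k$ is an arrow $u\to uq_k$. It is {\em positive} if $k\in\{1,2\}$ and {\em negative} otherwise.

Since $q_k^{-2}$ has real part $-1/2$, the three labels of a directed triangle are distinct. So every directed triangle has edges of both signs. By (\ref{eq:faces}), each edge lies in a directed triangle whose other two edges have the opposite sign.

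{\em Step 2: Height functions.}
For a color $j$, let $h^j:\mathcal G\to\Z$ take the values $3,1,2$ on the colors $j,j+1,j+2$. For $u$ of color $j$, obtain $h_u$ from $h^j$ by lowering the value at $u$ to $0$. Obtain $h'_u$ from $h_u$ by raising the value to $4$ at all $u'$ of color $j+1$ for which $u\to u'$ is not an edge. Each of these $51$ functions changes by $1$ or $-2$ along every edge.

List these functions, with repetitions, as $f_1,\dots,f_r$, such that each of them appears among $f_2,\dots,f_{r-1}$. For $\gamma:\mathcal G\to\R$ with sum zero, put
\[
v(\gamma):=(\langle\gamma,f_1\rangle,\dots,\langle\gamma,f_r\rangle).
\]
This map is injective, because $\langle\gamma,h^j\rangle-\langle\gamma,h_u\rangle=3\gamma(u)$ for $u$ of color $j$. For an edge $e:u\to u'$, let $v_e:=v([u']-[u])\in\{1,-2\}^r$.

We claim that the $v_e$ are the only vectors $v(\gamma)$ in $\{1,-2\}^r$. For such a $\gamma$, the identity just used shows that its values on one color lie in $\{0,1\}$ or in $\{0,-1\}$. Their sum over the color $j$ equals $\langle\gamma,h^j-h^{j-1}\rangle/3\in\{0,\pm1\}$. So each color carries at most one non-zero value. Since the total sum is zero, $\gamma=[u']-[u]$. Reduction modulo $3$ shows that the color of $u'$ follows that of $u$. Finally, $\langle\gamma,h'_u\rangle\neq4$ shows that $u\to u'$ is an edge.

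{\em Step 3: The linear form.}
Left multiplication by $\mathcal G$ permutes the $51$ functions, so their sum is constant. Distribute a total weight $1$ among the copies of each function, with all weights positive and $w_1$ strictly smallest. Then $w(v_e)=0$ for all edges $e$. Perturb $w$ generically subject to these equations. Afterwards, $\Gamma_0\cap\ker w$ lies in the real span of the $v_e$.

{\em Step 4: The sets $\Theta^\pm$.}
For each $i$, choose a vertex $y_i$ at which $f_i$ is minimal. The $i$-th entry of $v_e$ is $-2$ if $e$ ends in $y_i$, and it is $1$ if $e$ starts in $y_i$. Letting $i$ run through $1,\dots,r$, we define
\begin{align*}
\Theta^+&:=\{v_e\mid e\mbox{ positive}\}\cup\{v_e+g_i\mid e\mbox{ negative, ending in }y_i\},\\
\Theta^-&:=\{v_e\mid e\mbox{ negative}\}\cup\{v_e-g_i\mid e\mbox{ positive, starting in }y_i\}.
\end{align*}
Property (b) is immediate, and Step 1 gives (a) for the vectors $v_e$.

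For the other vectors, consider the four directed triangles whose first edge ends in $y_i$ and whose labels are
\[
(4,1,3),\qquad(3,2,4),\qquad(3,1,2),\qquad(4,2,1).
\]
They exist by (\ref{eq:faces}). In each of them, add $g_i$ to the first edge vector and subtract $g_i$ from the second. In the first two triangles, the first vector then lies in $\Theta^+$ and the other two lie in $\Theta^-$. In the last two, the second vector lies in $\Theta^-$ and the other two lie in $\Theta^+$. This completes (a).

Clearly $w\geq0$ on $\Theta$. The set $E$ consists of the $v_e$ for positive $e$ and the $-v_e$ for negative $e$. No two of these are opposite, because $v$ is injective. If three of them had sum zero, then reduction modulo $3$ would show that their edges have the same sign. By injectivity, these edges would form a directed triangle, contrary to Step 1. This proves (c).

A non-zero $z\in\Gamma_0$ with $|z|\leq2$ lies in $\pm\{1,-2\}^r$. So (d) follows from Steps 2 and 3.\qed

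\no{4.2}
The lattice $\Gamma_0$ has many vanishing coordinates, and an approximation might give them arbitrary signs. We therefore tilt it first. Put $w'(z):=2z_1+z_2+\dots+z_r$ and
\[
T(z):=z-\tau\cdot\big(w(z),\dots,w(z),w'(z)\big),\qquad\tau>0.
\]
Assume that $\Gamma:=T(\Gamma_0)$ occurs in $A$ at the scale $j$ up to $\varepsilon$. We identify $\Gamma_0$, $\Gamma$ and $L$. For an element $z$ of this group, $z_k$ and $|z|$ refer to $\Gamma_0$, while $\hat z$ is its rescaled vector in $\R^n$. In exponents of monomials, $z=z^+-z^-$ is read in $L$.

Let $g'_i:=g_i-g_1$. Since all $w_i$ are positive, we can fix $R\geq3$ such that every $z\in\ker w$ has an entry $z_i\geq5|z|/R$. For small $\tau$, and for $\varepsilon$ small compared with $\tau$, the following holds.
\begin{itemize}
\item[(i)] $|\hat z-\iota(z)|\leq|z|/(20R)$ for all $z$.
\item[(ii)] For all $i$, the coordinates of $\hat g_i$ with index $k\leq r$, $k\neq i$, are negative.
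\item[(iii)] For $1<i<r$, the coordinates of $\hat g'_i$ with index $k<r$, $k\neq i$, are negative. Moreover, $\sigma_k(\hat g_i)_k<0<\sigma_k(\hat g'_i)_k$ for all $k\geq r$.
\item[(iv)] If $w(z)=0$, $|z|\leq2R$, $1<i<r$ and $z_i\geq3$, then $\hat z_i$ exceeds both $(\hat g_i)_i$ and $(\hat g'_i)_i$.
\item[(v)] $w(z)$ is a linear combination of $\hat z_1,\dots,\hat z_r$ with positive coefficients.
\end{itemize}
Indeed, (i) and (v) only require $T$ to be close to the identity and $\varepsilon$ to be small. Conditions (ii)--(iv) are finitely many strict inequalities. They hold for $\varepsilon=0$, because $w(g_i)$, $w(g'_i)$ and $w'(g_i)$ are positive, whereas $w'(g'_i)$ is negative.

By (i), the last $d$ columns of $A$ are linearly independent. So each degree contains at most one monomial in $x_{r+1},\dots,x_n$.

\no{4.3}
Let $\fp:=(x_1,\dots,x_r)$ and $y:=x_{r+1}\cdots x_n$. For $I\in H_A$, put $S_I:=(S/I)[y^{-1}]$. All graded pieces of $S_I$ have dimension at most one. We define
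\[
Z_j:=\{I\in H_A\mid I\subseteq\fp,\ \mbox{ and }x^{l^+}=0\mbox{ in }S_I\mbox{ for all }l\in\Theta\}.
\]

{\bf Proposition:} {\em The set $Z_j$ is open and closed in $H_A$. The sets belonging to different scales are disjoint.}

{\bf Proof:} We use the classical topology.

{\em Step 1: The set $Z_j$ is closed.}
Grade $S$ by the sum of the rows of $A$. For the graded reverse lexicographic order with last variable $x_k$, generators of $I:x_k^\infty$ arise from a Gr\"obner basis of $I$ by dividing out the powers of $x_k$ that appear in the leading terms, cf.\ \cite[Lemma 12.1]{St2}. There are only finitely many monomial $A$-graded ideals. So there is a $K$ with $I:x_k^\infty=I:x_k^K$ for all $k$ and all $I\in H_A$.

Consequently, $x^u=0$ in $S_I$ is equivalent to the closed condition $x^uy^K\in I$. The condition $I\subseteq\fp$ is closed as well.

{\em Step 2: If $I\subseteq\fp$, then $S_I$ is non-zero in every degree from $A\Z^n$.}
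Take a term order refining the total degree in $x_1,\dots,x_r$. A monomial in the last $d$ variables is the smallest one of its degree, and it is not in $I$. So it is not in $\mathrm{in}(I)$ either.

By \cite[Lemma (3.3)(b)]{Al}, every class of $A\Z^n$ modulo the last $d$ columns then contains the degree of a monomial $x^u$ with $x^uy^k\notin\mathrm{in}(I)$ for all $k$. These monomials are non-zero in $S_I$.

{\em Step 3: Some non-zero monomials.}
Take a triple $v+v'+v''=0$ from Lemma (4.1)(a), ordered in any way such that $v\in\Theta^+$ and $v'\in\Theta^-$. At each position, exactly one of the three vectors has the entry $-2$. Put $t_k:=2$, $0$ or $1$ according to whether this vector is $v$, $v'$ or $v''$. Let $x^m$ be the monomial in $x_1,\dots,x_r$ with $m_k:=\lfloor(t_k+\frac12)/D_k\rfloor$. The monomials of $S[y^{-1}]$ of the same degree are the $x^{m+z}$ with $z$ in
\[
P:=\{z\in\Gamma_0\mid\hat z_k+t_k\geq-\textstyle\frac12\mbox{ for }k\leq r\}.
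\]
By (i), the set $P$ contains $0$, $v$, $-v'$ and all $g_i$.

We claim that every $z\in P\setminus\{0\}$ lies in $P+\Theta$. If $\hat z_i+t_i\geq2.6$ for some $i\leq r$, then $z-g_i\in P$ by (i) and (ii). Otherwise, (i) implies $z+t\in\{0,1,2\}^r$. Each of the three classes of $\Gamma_0/3\Z^r$ contains exactly one such $z$, so $z$ is $v$ or $-v'$. This proves the claim.

If $z$ and $z-l$ lie in $P$, then $x^{l^+}$ divides $x^{m+z}$ in $S[y^{-1}]$. For $I\in Z_j$, all monomials of this degree except $x^m$ therefore vanish in $S_I$. By Step 2, $x^m\neq0$ in $S_I$.

{\em Step 4: The set $Z_j$ is open.}
Let $\mathcal O\supseteq Z_j$ be the open set of all $I$ for which the finitely many monomials $x^m$ from Step 3 are non-zero in $S_I$. Every $l\in\Theta$ lies in one of the sets $P$. So $x^{l^-}$ divides some $x^m$ in $S[y^{-1}]$ and does not vanish on $\mathcal O$. Hence there are continuous functions $c_l:\mathcal O\to\C$ with
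\[
x^{l^+}=c_l(I)\,x^{l^-}\quad\mbox{in }S_I.
\]
If $z$ and $z+l$ lie in $P$, then $x^{m+z+l}=c_l\,x^{m+z}$. Comparing $x^m$, $x^{m+v}$ and $x^{m-v'}$ gives
\[
c_{-v'}=c_v\,c_{v''}\quad\mbox{if }v''\in\Theta^+,\qquad\quad
c_v=c_{-v'}\,c_{-v''}\quad\mbox{if }v''\in\Theta^-.
\]
Similarly, write $g_i=v+l$ as in Lemma (4.1)(b), and take a triple starting with $v$. Comparing $x^m$, $x^{m+v}$ and $x^{m+g_i}$ gives $c_{g_i}=c_v\,c_l$.

Thus each of the functions $c_l$ is a product of two of them, and $c_{\max}:=\max_l|c_l|$ satisfies $c_{\max}\leq c_{\max}^2$. So the set $\{c_{\max}=0\}=\{c_{\max}<1\}$ is open. It contains $Z_j$.

Conversely, let $c_{\max}(I)=0$. By (ii), the equations $x^{g_i^+}=0$ say that $x_1,\dots,x_r$ are nilpotent in the non-zero ring $S_I$. A homogeneous element of $S\setminus\fp$ is then a unit plus a nilpotent element in $S_I$, so it cannot lie in $I$. Hence $I\subseteq\fp$, and $I\in Z_j$.

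{\em Step 5: Different scales.}
For $I\in Z_j$, the monomial $x_1^k$ is non-zero in $S_I$ for $k=10^j/2$, because it divides $x^m$. It is zero for $k=4\cdot10^j$, because $x^{g_1^+}=0$. So $I$ determines $j$.\qed

\no{4.4}
{\bf Theorem:} {\em If $n-d\geq53$, then for almost all $A$ the scheme $H_A$ has at least $c\log N$ connected components.}

{\bf Proof:} By Propositions (2.1) and (4.3), it remains to construct an ideal in $Z_j$. By (v), the form $w$ on $L$ extends to a linear form on $\Z^n$ whose first $r$ coefficients are positive and whose other coefficients are zero. Let $B(F)$ be the set of its minima on a fiber $F$. Call $F$ {\em special} if two points of $B(F)$ differ by an element of $E$.

{\em Step 1: If $F$ is special, then any two distinct points of $B(F)$ differ by an element of $\pm E$.}
Translate $F$ such that $0,l\in B(F)$ with $l\in E$, and suppose that the claim fails. We first find $z,z'\in B(F)$ and $1<i<r$ with
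\begin{equation}\label{eq:gap}
|z|\leq R\qquad\mbox{and}\qquad\hat z_i-\hat z'_i>\max\{(\hat g_i)_i,(\hat g'_i)_i\}.
\end{equation}
If some $z'\in B(F)$ has $|z'|>R$, take $z:=0$. The choice of $R$, Lemma (4.1)(d) and (i) give an index $1<i<r$ with $-\hat z'_i>4$, which suffices. Otherwise, all differences of points of $B(F)$ have norm at most $2R$. By Lemma (4.1)(d), one of them has an entry $\geq3$ at a position $1<i<r$, and (iv) applies.

Now consider $z-g_i$ and $z-g'_i$. Both have smaller weight than $z$, so neither lies in $F$. Both satisfy the inequalities of $F$ with index $k<r$. For $k=i$ this follows from (\ref{eq:gap}) by comparison with $z'$. For $k\neq i$ it follows from (ii) and (iii) by comparison with $z$.

Since $l_r\neq0$, there is a $p\in\{0,l\}$ with $p_r\neq z_r$. Suppose that $p_r\geq z_r+1$, and let $k\geq r$. If $\sigma_k=1$, then the $k$-th rescaled coordinate of $z-g_i$ exceeds that of $z$, by (iii). If $\sigma_k=-1$, it exceeds that of $p$, by (i) applied to $z-g_i-p$. So $z-g_i\in F$.

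If $p_r\leq z_r-1$, the same argument with the two signs interchanged gives $z-g'_i\in F$. Both cases are contradictory.

{\em Step 2: The ideal.}
Let $F$ be special. Draw an arrow from $z$ to $z'$ in $B(F)$ whenever $z'-z\in E$. By Step 1 and Lemma (4.1)(c), this is a tournament without directed triangles. So it is a linear order, and we select its first element. In a fiber that is not special, we select the lexicographically smallest element of $B(F)$.

Let $G\subseteq F$ be a translate of a fiber that contains the selected point of $F$. Then $B(G)=G\cap B(F)$. If $F$ is special, then $G$ is special or $B(G)$ is a single point. If $F$ is not special, then neither is $G$. In all cases, the same point is selected in $G$. So the indicator functions of the selected points satisfy $(*)$ of (3.1). They define a monomial $A$-graded ideal $I$.

A monomial in the last $d$ variables is the only one of weight zero in its degree. So it is selected, and $I\subseteq\fp$.

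Finally, let $l\in\Theta$. The points $l^-$ and $l^+=l^-+l$ lie in the same fiber, and either $w(l)>0$ or $l\in E$. In both cases $l^+$ is not selected, so $x^{l^+}\in I$. Thus $I\in Z_j$.\qed

{\bf Open problem:} The number $53$ comes from the list of height functions in (4.1), and there is no reason to expect it to be optimal. What is the smallest codimension in which almost all toric Hilbert schemes are disconnected? Our argument does not cover $3\leq n-d\leq52$. In particular, it does not decide whether $H_A$ is always connected in codimension three.

\end{document}
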